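\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\div{\operatorname{div}}
\def\de{\mathrm{d}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Hn{\mathcal H^{n-1}}
\def\one{\mathbf 1}

\title[Fractional gradient functionals on partitions: a direct proof]{Riesz fractional gradient functionals on partitions:\\ A direct proof of the nonlocal-to-local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

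\begin{document}

\begin{abstract}
We give a short proof of the theorem of Almi, Caponi, Friedrich, and Solombrino on the compactness and $\Gamma$-convergence, as $s\to1$, of heterogeneous energies of the Riesz $s$-fractional gradient of functions with finitely many values. The proof rests on two classical Fourier symbols and on textbook facts about measures and $BV$ functions. It uses neither the theory of fractional $BV$ spaces nor any $\Gamma$-convergence or integral representation theorem for local functionals.
\end{abstract}

\maketitle

\section{Introduction}

The Riesz fractional gradient~\cite{ShSp15} is a nonlocal vector field, and so it can be inserted in energy densities that depend on position and direction. In the linear growth regime it gives rise to the fractional variation measure $D^su$ of Comi and Stefani~\cite{CS19}, who proved in~\cite{CS23} that the associated perimeter $\Gamma$-converges to the classical one as $s\to1$. Almi, Caponi, Friedrich, and Solombrino~\cite{ACFS} extended this to the energies
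\[
\int_\Omega\psi_k\left(y,\frac{\de D^{s_k}u}{\de|D^{s_k}u|}(y)\right)\de|D^{s_k}u|(y),\qquad s_k\to1,
\]
where $u$ takes finitely many values. If the densities $\psi_k$ do not oscillate too fast in relation to $1-s_k$, the $\Gamma$-limit is an interfacial energy of the kind studied by Ambrosio and Braides~\cite{AB90}, with a density given by local cell formulas. Other nonlocal energies on partitions, including Gagliardo perimeters, have since been treated in~\cite{AFL} by localization and integral representation.

The purpose of this note is to give a simpler proof of the full result of~\cite{ACFS}, restated below as Theorem~\ref{thm:main}. The original proof, which is the only one we know of, draws on two theories. On the fractional side it uses Leibniz rules, an interpolation inequality between variations of different orders, the compact embedding of $BV^{s}$, lower semicontinuity as $s\to1$, and smooth approximation. On the local side it uses a $\Gamma$-convergence and representation theorem for partitions, adapted from~\cite{FS20}. None of these results is needed here.

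Compactness comes from one explicit function. We cut $u$ off sharply outside a large ball and let $w$ be the Riesz potential of order $1-s$ of the result. In $\Omega$ the measures $Dw$ and $D^su$ differ by $O(1-s)$. Moreover $u=(-\Delta)^{(1-s)/2}w$ in $\Omega$, and the integral formula for this operator shows that $u-w$ is small in $L^1(\Omega)$. The usual compactness theorem in $BV(\Omega)$ then applies.

Both $\Gamma$-inequalities are obtained straight from the cell problems. For the lower bound we blow up the same functions $w$ at a jump point of the limit. Only two values matter there, so a single level set gives a competitor for the cell problem, and no global approximation by partitions is required. For the upper bound we insert almost optimal competitors in finitely many small cubes along the jump set. By Jensen's inequality, the fractional energy of the resulting function is asymptotically at most its local energy, because the Riesz kernel concentrates on a scale on which $\psi_k$ is almost constant in space.

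Several ingredients have a history. The use of the Riesz potential, the coarea formula, and Jensen's inequality for this problem comes from~\cite{ACFS}. Passing between fractional and classical gradients by the Riesz potential and its inverse goes back to~\cite{ShSp15,CS19,KS22}; see~\cite{CKS} for a related approach to the limit $s\to1$ under superlinear growth. The blow-up method is due to Fonseca and M\"uller~\cite{FM92} and was applied to the homogenization of perimeters in~\cite{BMS08}. Covering by almost optimal cubes is the idea behind the global method of Bouchitt\'e, Fonseca, and Mascarenhas~\cite{BFM98}, and the comparison of cell problems on nested cubes is standard, see e.g.~\cite{CDMSZ}. A splitting into short and long ranges is also used for Gagliardo energies in~\cite{BMSP}. Our contribution is the estimate in Proposition~\ref{prop:potential} and the direct route from it to the cell formulas.

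Section~\ref{sec:prel} lists the classical facts that we use, and Section~\ref{sec:main} states the theorem. Compactness is proved in Section~\ref{sec:comp} and $\Gamma$-convergence in Section~\ref{sec:Gamma}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Throughout, $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary, $T=\{c_1<\dots<c_M\}\subset\R$, and $\ell\coloneqq c_M-c_1$. We write $|E|$ for the Lebesgue measure of $E$ and $\omega_n\coloneqq\Hn(\mathbb S^{n-1})$. For each $\nu\in\mathbb S^{n-1}$ a matrix $R^\nu\in O(n)$ with $R^\nu{\rm e}_n=\nu$ is fixed, and $Q^\nu_r(x)\coloneqq x+rR^\nu(-\frac12,\frac12)^n$ is the corresponding cube with center $x$ and side $r$. The function $u^{x,\nu}_{i,j}$ equals $c_i$ on $\{y:(y-x)\cdot\nu>0\}$ and $c_j$ elsewhere.

\subsection{Riesz potential and fractional variation}
For $s\in(0,1)$ we always write $\alpha\coloneqq1-s$, and we set
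\[
\gamma_\alpha\coloneqq\frac{2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)}{\Gamma(\frac{n-\alpha}2)},\qquad
\beta_\alpha\coloneqq\frac{2^\alpha\Gamma(\frac{n+\alpha}2)}{\pi^{n/2}|\Gamma(-\frac\alpha2)|},\qquad
\mu_s\coloneqq\frac{n-\alpha}{\gamma_\alpha},\qquad
K_\alpha(h)\coloneqq\frac{|h|^{\alpha-n}}{\gamma_\alpha}.
\]
Since $t\Gamma(t)\to1$ as $t\to0$, we have
\begin{equation}\label{eq:const}
\kappa_\alpha\coloneqq\int_{B_1}K_\alpha\,\de h=\frac{\omega_n}{\alpha\gamma_\alpha}\to1,\qquad\frac{\omega_n\beta_\alpha}{\alpha}\to1\qquad\text{as $\alpha\to0^+$}.
\end{equation}
In particular $1/\gamma_\alpha$, $\beta_\alpha$, and $\mu_s$ are $O(\alpha)$. With the convention $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,\de x$, the symbols of the Riesz potential and of the fractional Laplacian are (see~\cite[Chapter~V, \S1]{Stein} and~\cite{Kw17})
\begin{equation}\label{eq:symbols}
\widehat{K_\alpha}(\xi)=|\xi|^{-\alpha},\qquad\beta_\alpha\int_{\R^n}\frac{1-\cos(h\cdot\xi)}{|h|^{n+\alpha}}\,\de h=|\xi|^\alpha .
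\end{equation}

The fractional divergence of $\Psi\in C^1_c(\R^n;\R^n)$ is
\begin{equation}\label{eq:div}
\div^s\Psi(x)\coloneqq\mu_s\int_{\R^n}\frac{(\Psi(x+h)-\Psi(x))\cdot h}{|h|^{n+s+1}}\,\de h=(K_\alpha*\div\Psi)(x).
\end{equation}
The second equality is an integration by parts, as $\nabla K_\alpha(h)=-\mu_sh|h|^{-n-s-1}$; see~\cite[Proposition~2.2]{CS19}. By Fubini's theorem and the bound $\|\Psi(\cdot+h)-\Psi\|_{L^1}\le C\min\{|h|,1\}$, the function $\div^s\Psi$ is integrable and has integral zero.

\begin{definition}
A measurable function $v\colon\R^n\to T$ belongs to $BV^s(\Omega;T)$ if there is a finite $\R^n$-valued measure $D^sv$ on $\Omega$ such that
\[
\int_{\R^n}v\div^s\Psi\,\de x=-\int_\Omega\Psi\cdot\de D^sv\qquad\text{for all $\Psi\in C^1_c(\Omega;\R^n)$}.
\]
\end{definition}

By the Riesz representation theorem, this is the same as having finite $s$-fractional variation in $\Omega$. Suppose that $z\colon\R^n\to T$ is such that $z-c_1\in BV(\R^n)$ has compact support. Then $\int z\div^s\Psi=\int(z-c_1)\div(K_\alpha*\Psi)=-\int\Psi\cdot(K_\alpha*Dz)$, and therefore
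\begin{equation}\label{eq:Dsz}
z\in BV^s(\Omega;T),\qquad D^sz=(K_\alpha*Dz)\,\de x .
\end{equation}

\subsection{The functional setting}
For an open set $A$, let $BV(A;T)$ be the set of measurable $u\colon A\to T$ such that $Du$ is a finite measure. We denote the jump set by $S_u$, its normal by $\nu_u$, and the one-sided values by $u^\pm$. Besides the compact embedding $BV(\Omega)\subset L^1(\Omega)$, we use the following standard facts.

\smallskip\noindent
\emph{Coarea formula} \cite[Theorem~3.40]{AFP}. If $w\in BV(A)$, then, as measures on $A$,
\begin{equation}\label{eq:coarea}
Dw=\int_\R D\one_{\{w>t\}}\,\de t,\qquad|Dw|=\int_\R|D\one_{\{w>t\}}|\,\de t .
\end{equation}

\smallskip\noindent
\emph{Gluing} \cite[Theorem~3.84 and Corollary~3.89]{AFP}. If $u\in BV(A;T)$ is replaced by $z\in BV(Q;T)$ in a cube $Q\subset\subset A$, the new function lies in $BV(A;T)$ and its variation on $\partial Q$ is $\int_{\partial Q}|u-z|\,\de\Hn$. In such integrals we always mean the outer trace of the first function and the inner trace of the second.

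\smallskip\noindent
\emph{Extension.} Every $u\in BV(\Omega;T)$ extends to $u\in BV(\R^n;T)$ with $u-c_1$ compactly supported and $|Du|(\partial\Omega)=0$. Indeed, \cite[Proposition~3.21]{AFP} gives a real-valued extension $U$ with these two properties. By~\eqref{eq:coarea}, one can then take $c_1+\sum_{i=2}^M(c_i-c_{i-1})\one_{\{U>t_i\}}$ for almost any choice of $t_i\in(c_{i-1},c_i)$.

\smallskip\noindent
\emph{Blow-up} \cite[Theorems~2.83, 3.59, and~3.78]{AFP}. Given $u\in BV(\Omega;T)$, let $\sigma$ be the restriction of $\Hn$ to $S_u\cap\Omega$. This measure is finite and $|Du|\le\ell\sigma$ in $\Omega$. At $\sigma$-a.e.\ $x$, the measure $\sigma$ has the approximate tangent plane $\nu_u(x)^\perp$ and
\begin{equation}\label{eq:jump}
\int_{Q_r}|u-u_x|\,\de y=o(r^n)\qquad\text{as $r\to0^+$}.
\end{equation}
Here $Q_r\coloneqq Q_r^{\nu_u(x)}(x)$ and $u_x\coloneqq u^{x,\nu_u(x)}_{i,j}$, where $(c_i,c_j)=(u^+(x),u^-(x))$. Moreover, for every finite positive measure $\tau$ on $\Omega$,
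\begin{equation}\label{eq:density}
\lim_{r\to0^+}\frac{\tau(Q_r)}{r^{n-1}}=\lim_{r\to0^+}\frac{\tau(\overline{Q_r})}{r^{n-1}}=\frac{\de\tau}{\de\sigma}(x)\qquad\text{for $\sigma$-a.e.\ $x$}.
\end{equation}
For $\tau=\sigma$ this follows from the existence of the tangent plane. The general case follows because $|\tau-\frac{\de\tau}{\de\sigma}(x)\sigma|(B_r(x))=o(\sigma(B_r(x)))$ for $\sigma$-a.e.\ $x$, by~\cite[Theorem~2.22 and Corollary~2.23]{AFP}.

\smallskip\noindent
\emph{Vitali's covering theorem} \cite[Theorem~1.10]{Falconer}. Let $E$ be a Borel set and let $\mathcal V$ be a family of closed sets such that each point of $E$ lies in members of $\mathcal V$ of arbitrarily small positive diameter. Then there are at most countably many disjoint $V_l\in\mathcal V$ such that either $\sum_l(\diam V_l)^{n-1}=\infty$ or $\Hn(E\setminus\bigcup_lV_l)=0$.

\section{Main result}\label{sec:main}

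We now recall the setting of~\cite{ACFS}. Given $0<\lambda\le\Lambda<\infty$, the class $\mathcal G(\lambda,\Lambda)$ consists of the continuous functions $\psi\colon\R^n\times\R^n\to[0,\infty)$ that are convex and positively $1$-homogeneous in the second variable and satisfy $\lambda|\xi|\le\psi(x,\xi)\le\Lambda|\xi|$. Let $(\psi_k)_k\subset\mathcal G(\lambda,\Lambda)$, let $(s_k)_k\subset(0,1)$ tend to $1$, and put $\alpha_k\coloneqq1-s_k$. For an $\R^n$-valued measure $\zeta$ we write
\[
\Phi_k(\zeta,A)\coloneqq\int_A\psi_k\left(y,\frac{\de\zeta}{\de|\zeta|}(y)\right)\de|\zeta|(y).
\]
Since $\psi_k(y,\cdot)$ is subadditive,
\begin{equation}\label{eq:subadd}
\Phi_k(\zeta+\zeta',A)\le\Phi_k(\zeta,A)+\Lambda|\zeta'|(A).
\end{equation}
The local energy of $w\in BV(A)$ is $\mathcal E_k(w,A)\coloneqq\Phi_k(Dw,A)$. The fractional energy of $u\in L^1(\Omega)$ is
\[
\mathcal F_k(u)\coloneqq\inf\left\{\Phi_k(D^{s_k}v,\Omega):v\in BV^{s_k}(\Omega;T),\ v=u\text{ a.e.\ in $\Omega$}\right\},\qquad\inf\emptyset\coloneqq\infty .
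\]

The $\Gamma$-convergence statement involves the \emph{uniform approximation condition} (A) and the \emph{compatibility condition} (C).
\begin{itemize}
\item[(A)] For each $\delta>0$ there are $N\in\N$, uniformly continuous functions $b^i_k\colon\R^n\to[0,\infty)$, and convex, positively $1$-homogeneous functions $\varphi^i_k\colon\R^n\to[0,\infty)$, for $1\le i\le N$ and $k\in\N$, such that $\sup_{i,k}(\|b^i_k\|_{L^\infty(\R^n)}+\|\varphi^i_k\|_{C(\mathbb S^{n-1})})<\infty$ and
\[
\Big|\psi_k(x,\nu)-\sum_{i=1}^Nb^i_k(x)\varphi^i_k(\nu)\Big|\le\delta\qquad\text{for all $x\in\R^n$, $\nu\in\mathbb S^{n-1}$, $k\in\N$}.
\]
\item[(C)] For all $\delta,\eta>0$ and $1\le i\le N$, these functions satisfy $\alpha_k\log r_{b^i_k}(\eta)\to0$, where
\[
r_b(\eta)\coloneqq\sup\{\rho\in(0,1]:|b(x)-b(y)|\le\eta\text{ whenever }|x-y|\le\rho\}.
\]
\end{itemize}
Finally, with boundary values understood as traces, the cell problems and cell formulas are
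\begin{align*}
m_k(c_i,c_j,Q^\nu_r(x))&\coloneqq\inf\left\{\mathcal E_k(z,Q^\nu_r(x)):z\in BV(Q^\nu_r(x);T),\ z=u^{x,\nu}_{i,j}\text{ on }\partial Q^\nu_r(x)\right\},\\
\psi'(x,c_i,c_j,\nu)&\coloneqq\limsup_{r\to0^+}\liminf_{k\to\infty}\frac{m_k(c_i,c_j,Q^\nu_r(x))}{r^{n-1}},\\
\psi''(x,c_i,c_j,\nu)&\coloneqq\limsup_{r\to0^+}\limsup_{k\to\infty}\frac{m_k(c_i,c_j,Q^\nu_r(x))}{r^{n-1}}.
\end{align*}

\begin{theorem}[{\cite[Theorem~3.1]{ACFS}}]\label{thm:main}
Let $\Omega$, $(\psi_k)_k$, and $(s_k)_k$ be as above.
\begin{itemize}
\item[(1)] {\bf Compactness.} Every sequence $(u_k)_k\subset L^1(\Omega)$ with $\sup_k\mathcal F_k(u_k)<\infty$ has a subsequence that converges in $L^1(\Omega)$ to some $u\in BV(\Omega;T)$.
\item[(2)] {\bf $\Gamma$-convergence.} Suppose that {\rm(A)} and {\rm(C)} hold. Then there is a subsequence along which $\psi'=\psi''\eqqcolon\psi_0$ everywhere on $\Omega\times T\times T\times\mathbb S^{n-1}$, and along which $\mathcal F_k$ $\Gamma$-converges in $L^1(\Omega)$ to
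\[
\mathcal F_0(u)\coloneqq
\begin{cases}
\displaystyle\int_{S_u\cap\Omega}\psi_0(y,u^+(y),u^-(y),\nu_u(y))\,\de\Hn(y)&\text{if $u\in BV(\Omega;T)$},\\
\infty&\text{otherwise}.
\end{cases}
\]
\end{itemize}
\end{theorem}

\section{Compactness}\label{sec:comp}

The next proposition replaces a sequence with bounded fractional energy by a bounded sequence in $BV(\Omega)$. It gives Theorem~\ref{thm:main}(1) at once, and it is also the starting point of the lower bound.

\begin{proposition}\label{prop:potential}
If $\sup_k\mathcal F_k(u_k)<\infty$, then there is a bounded sequence $(w_k)_k\subset BV(\Omega)$ with
\[
\|w_k-u_k\|_{L^1(\Omega)}\to0,\qquad\mathcal E_k(w_k,\Omega)\le\mathcal F_k(u_k)+o(1)\qquad\text{as $k\to\infty$}.
\]
\end{proposition}

\begin{proof}
We may assume $\alpha_k\le\frac14$. Choose extensions $v_k\in BV^{s_k}(\Omega;T)$ of $u_k$ with $\Phi_k(D^{s_k}v_k,\Omega)\le\mathcal F_k(u_k)+\frac1k$. Fix a ball $B\supset\Omega+B_1$ and define
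\[
f_k\coloneqq v_k\one_B,\qquad w_k\coloneqq K_{\alpha_k}*f_k .
\]
We drop the index $k$ from $s,\alpha,v,f,w$. The constants below do not depend on $k$. The kernel $K_\alpha$ is bounded in $L^1(B_1)$ and in $L^2(\R^n\setminus B_1)$, and $f$ is bounded in $L^1\cap L^2$. Hence $\|w\|_{L^2(\R^n)}\le C$ by Young's inequality.

{\bf Step 1: the energy.} For $\Psi\in C^1_c(\Omega;\R^n)$, Fubini's theorem and~\eqref{eq:div} give
\[
\int_\Omega w\div\Psi\,\de x=\int_Bv\div^s\Psi\,\de x=-\int_\Omega\Psi\cdot\de D^sv-\int_{\R^n\setminus B}v\div^s\Psi\,\de x .
\]
Points outside $B$ have distance at least $1$ from $\Omega$, so the modulus of the last integral is at most
\[
\mu_s\|v\|_{L^\infty}\|\Psi\|_{L^1}\int_{\{|h|\ge1\}}|h|^{-n-s}\,\de h\le C\alpha\|\Psi\|_{L^\infty}.
\]
Thus $w\in BV(\Omega)$ and $|Dw-D^sv|(\Omega)\le C\alpha$. The energy estimate follows from~\eqref{eq:subadd}, and it implies $|Dw|(\Omega)\le C$.

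{\bf Step 2: the distance.} By~\eqref{eq:symbols} we have $\hat w=|\xi|^{-\alpha}\hat f$, and therefore
\begin{equation}\label{eq:inversion}
f=\lim_{\varepsilon\to0^+}\beta_\alpha\int_{\{|h|>\varepsilon\}}\frac{w-w(\cdot+h)}{|h|^{n+\alpha}}\,\de h\qquad\text{in $L^2(\R^n)$}.
\end{equation}
Indeed, the Fourier transform of the expression under the limit is $\hat f$ times a nonnegative multiplier, which increases to $1$ as $\varepsilon\to0^+$.

Fix $r\in(0,1)$ and let $\Omega_r\coloneqq\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. We split the integral in~\eqref{eq:inversion} at $|h|=r$. For $|h|\le r$ we use $\|w-w(\cdot+h)\|_{L^1(\Omega_r)}\le|h|\,|Dw|(\Omega)$. For $|h|>r$ we integrate the term $w$ exactly and apply the Cauchy--Schwarz inequality to the term $w(\cdot+h)$. This yields
\[
\Big\|f-\frac{\omega_n\beta_\alpha}{\alpha r^\alpha}\,w\Big\|_{L^1(\Omega_r)}
\le\beta_\alpha\left(\frac{\omega_n}{1-\alpha}|Dw|(\Omega)+|\Omega|\Big(\frac{\omega_n}{r^{n+2\alpha}}\Big)^{1/2}\|w\|_{L^2(\R^n)}\right).
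\]
By~\eqref{eq:const}, as $k\to\infty$ the right-hand side tends to $0$ and the coefficient of $w$ on the left tends to $1$. Since $f_k=u_k$ in $\Omega$, we get $w_k-u_k\to0$ in $L^1(\Omega_r)$. Finally, $\|w_k-u_k\|_{L^1(\Omega\setminus\Omega_r)}\le C|\Omega\setminus\Omega_r|^{1/2}$ by the $L^2$ bound, and we let $r\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A subsequence of $(w_k)_k$ converges in $L^1(\Omega)$ to some $u\in BV(\Omega)$. The same subsequence of $(u_k)_k$ also converges to $u$, so $u$ takes values in $T$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:Gamma}

We first select the subsequence. We then prove a lower bound in terms of $\psi'$ and an upper bound in terms of $\psi''$.

In this section a cube $Q=x+rR(-\frac12,\frac12)^n$ comes with its parameters $(x,r,R)\in\R^n\times(0,\infty)\times O(n)$ and with a boundary datum $u_Q=u^{x,R{\rm e}_n}_{i,j}$. A \emph{competitor} in $Q$ is a function in $BV(Q;T)$ with the same trace as $u_Q$, and $m_k(Q)$ is the infimum of $\mathcal E_k(\cdot,Q)$ over all competitors. Testing with $u_Q$ shows that $0\le m_k(Q)\le\Lambda\ell r^{n-1}$.

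Let $Q^1,\dots,Q^L\subset\subset A$ be cubes with disjoint closures, and let $z$ be obtained from $u\in BV(A;T)$ by inserting a competitor $z^l$ in each $Q^l$. By the gluing property,
\begin{equation}\label{eq:glue}
\mathcal E_k(z,A)\le\sum_{l=1}^L\Big(\mathcal E_k(z^l,Q^l)+\Lambda\int_{\partial Q^l}|u-u_{Q^l}|\,\de\Hn\Big)+\Lambda|Du|\Big(A\setminus\bigcup_{l=1}^L\overline{Q^l}\Big).
\end{equation}

\begin{lemma}\label{lem:subsequence}
Along a subsequence, $\psi'=\psi''$ everywhere on $\R^n\times T\times T\times\mathbb S^{n-1}$.
\end{lemma}

\begin{proof}
By a diagonal argument, we may assume that $m_k(P)$ converges for all $i,j$ and all cubes $P$ with parameters in a fixed countable dense set. If $Q\subset\subset Q'$, then~\eqref{eq:glue} with $A=Q'$ and $u=u_{Q'}$ gives
\[
m_k(Q')\le m_k(Q)+e(Q,Q'),\qquad e(Q,Q')\coloneqq\Lambda\int_{\partial Q}|u_{Q'}-u_Q|\,\de\Hn+\Lambda|Du_{Q'}|(Q'\setminus\overline Q).
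\]
Fix $x,\nu,i,j$, and write $Q_r\coloneqq Q^\nu_r(x)$. Let $\theta>1$ and $r<\rho<\theta r$. If $P$ belongs to the countable family and its parameters are close to those of $Q_\rho$, then $Q_r\subset\subset P\subset\subset Q_{\theta r}$. Hence
\[
\limsup_{k\to\infty}m_k(Q_{\theta r})\le\lim_{k\to\infty}m_k(P)+e(P,Q_{\theta r})\le\liminf_{k\to\infty}m_k(Q_r)+e(Q_r,P)+e(P,Q_{\theta r}).
\]
Let the parameters of $P$ tend to those of $Q_\rho$. In $Q_{\theta r}$ the data $u_P$ and $u^{x,\nu}_{i,j}$ differ only in a slab of vanishing width around either interface, so both boundary integrals tend to $0$. The sum of the other two terms tends to $\Lambda|c_i-c_j|(\theta^{n-1}-1)r^{n-1}$. Dividing by $r^{n-1}$ and letting $r\to0^+$, we find
\[
\theta^{n-1}\psi''(x,c_i,c_j,\nu)\le\psi'(x,c_i,c_j,\nu)+\Lambda\ell(\theta^{n-1}-1).
\]
Letting $\theta\to1^+$ gives $\psi''\le\psi'$. The opposite inequality is obvious.
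\end{proof}

We do not assume in advance that the integrand of $\mathcal F_0$ is measurable. For a bounded function $g\ge0$, let $\int^*g\,\de\sigma$ be the least integral of a Borel function $\ge g$ a.e., and let $\int_*g\,\de\sigma$ be the greatest integral of a Borel function $\le g$ a.e. Both are attained. If they agree, then $g$ is $\sigma$-measurable.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-liminf inequality}
The functions $w_k$ of Proposition~\ref{prop:potential} do not take values in $T$. For the cell problem this makes no difference.

\begin{lemma}\label{lem:level}
Let $Q$ be a cube whose datum takes the values $a<b$. If $w\in BV(Q)$ equals $u_Q$ near $\partial Q$, then $m_k(Q)\le\mathcal E_k(w,Q)$.
\end{lemma}

\begin{proof}
Write $Dw=p|Dw|$ with a Borel map $p\colon Q\to\mathbb S^{n-1}$. By~\eqref{eq:coarea},
\[
\int_\R\int_Qp\cdot\de D\one_{\{w>t\}}\,\de t=|Dw|(Q)=\int_\R|D\one_{\{w>t\}}|(Q)\,\de t,
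\]
so $D\one_{\{w>t\}}=p|D\one_{\{w>t\}}|$ for a.e.\ $t$. Moreover, $z_t\coloneqq a+(b-a)\one_{\{w>t\}}$ is a competitor for a.e.\ $t\in(a,b)$. Integrating $\psi_k(y,p(y))$ against the second identity in~\eqref{eq:coarea}, we obtain
\[
\mathcal E_k(w,Q)=\int_\R\mathcal E_k(\one_{\{w>t\}},Q)\,\de t\ge\frac1{b-a}\int_a^b\mathcal E_k(z_t,Q)\,\de t\ge m_k(Q).\qedhere
\]
\end{proof}

\begin{proposition}[$\Gamma$-liminf inequality]\label{prop:liminf}
If $u\in BV(\Omega;T)$ and $u_k\to u$ in $L^1(\Omega)$, then
\[
\liminf_{k\to\infty}\mathcal F_k(u_k)\ge\int^*\psi'(x,u^+,u^-,\nu_u)\,\de\sigma .
\]
\end{proposition}

\begin{proof}
Passing to a subsequence can only increase $\psi'$, so we may assume that $\mathcal F_k(u_k)$ is bounded and convergent. Let $w_k\to u$ be given by Proposition~\ref{prop:potential}. Along a further subsequence, the measures $\mathcal E_k(w_k,\cdot)$ converge weakly* in $\Omega$ to a measure $\tau$ with $\tau(\Omega)\le\lim_k\mathcal F_k(u_k)$.

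Fix a point $x$ at which~\eqref{eq:jump} and~\eqref{eq:density} hold, a number $\theta\in(0,1)$, and $r$ so small that $Q_r\subset\subset\Omega$. Choose $\phi\in C^1_c(Q_r;[0,1])$ with $\phi=1$ on $Q_{\theta r}$ and $|\nabla\phi|\le C_\theta/r$. The function $\phi w_k+(1-\phi)u_x$ equals $u_x$ near $\partial Q_r$, and its derivative is
\[
\phi Dw_k+(1-\phi)Du_x+(w_k-u_x)\nabla\phi\,\de y .
\]
We give $Q_r$ the datum $u_x$. Lemma~\ref{lem:level} and~\eqref{eq:subadd} yield
\[
m_k(Q_r)\le\mathcal E_k(w_k,Q_r)+\Lambda\ell(1-\theta^{n-1})r^{n-1}+\frac{\Lambda C_\theta}r\int_{Q_r}|w_k-u_x|\,\de y .
\]
Consequently,
\[
\liminf_{k\to\infty}\frac{m_k(Q_r)}{r^{n-1}}\le\frac{\tau(\overline{Q_r})}{r^{n-1}}+\Lambda\ell(1-\theta^{n-1})+\frac{\Lambda C_\theta}{r^n}\int_{Q_r}|u-u_x|\,\de y .
\]
Letting $r\to0^+$ and then $\theta\to1^-$, we get $\psi'(x,u^+,u^-,\nu_u)\le\frac{\de\tau}{\de\sigma}(x)$ for $\sigma$-a.e.\ $x$. The claim follows, since $\int\frac{\de\tau}{\de\sigma}\,\de\sigma\le\tau(\Omega)$.
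\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-limsup inequality}
Conditions (A) and (C) are used only in the following comparison between the fractional and the local energy.

\begin{lemma}\label{lem:jensen}
Suppose that {\rm(A)} and {\rm(C)} hold. Let $(z_k)_k\subset BV(\R^n;T)$ be such that each $z_k-c_1$ has compact support and $\sup_k|Dz_k|(\R^n)<\infty$. Then, for every bounded open set $A\supset\supset\Omega$,
\[
\limsup_{k\to\infty}\mathcal F_k(z_k)\le\limsup_{k\to\infty}\mathcal E_k(z_k,A).
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and take the functions in (A). Choose $\eta>0$ with $\eta\sum_i\|\varphi^i_k\|_{C(\mathbb S^{n-1})}\le\delta$ for all $k$, and set
\[
\rho_k\coloneqq\min\{\dist(\Omega,\R^n\setminus A),r_{b^1_k}(\eta),\dots,r_{b^N_k}(\eta)\}\in(0,1].
\]
By (A), for $x\in\Omega$ and $|x-y|<\rho_k$ we have $y\in A$ and
\begin{equation}\label{eq:modulus}
\psi_k(x,\nu)\le\psi_k(y,\nu)+3\delta\qquad\text{for all $\nu\in\mathbb S^{n-1}$}.
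\end{equation}
By (C) we have $\rho_k^{\alpha_k}\to1$. Since $K_{\alpha_k}\le1/\gamma_{\alpha_k}$ outside $B_1$, \eqref{eq:const} gives
\[
\int_{B_{\rho_k}}K_{\alpha_k}\,\de h=\kappa_{\alpha_k}\rho_k^{\alpha_k}\to1,\qquad
\sup_{y\in\R^n}\int_{\Omega\setminus B_{\rho_k}(y)}K_{\alpha_k}(x-y)\,\de x\le\kappa_{\alpha_k}(1-\rho_k^{\alpha_k})+\frac{|\Omega|}{\gamma_{\alpha_k}}\to0 .
\]
Write $Dz_k=p_k|Dz_k|$ with $|p_k|=1$. By~\eqref{eq:Dsz}, Jensen's inequality for the sublinear function $\psi_k(x,\cdot)$, and Fubini's theorem,
\[
\mathcal F_k(z_k)\le\int_\Omega\psi_k\big(x,(K_{\alpha_k}*Dz_k)(x)\big)\,\de x
\le\int_{\R^n}\int_\Omega K_{\alpha_k}(x-y)\,\psi_k(x,p_k(y))\,\de x\,\de|Dz_k|(y).
\]
In the inner integral we use~\eqref{eq:modulus} where $|x-y|<\rho_k$, and $\psi_k(x,p_k(y))\le\Lambda$ elsewhere. We obtain
\[
\mathcal F_k(z_k)\le(1+o(1))\,\mathcal E_k(z_k,A)+(3\delta+o(1))\,|Dz_k|(\R^n).
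\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}[$\Gamma$-limsup inequality]\label{prop:limsup}
Suppose that {\rm(A)} and {\rm(C)} hold. For every $u\in BV(\Omega;T)$ there is a sequence $u_k\to u$ in $L^1(\Omega)$ with
\[
\limsup_{k\to\infty}\mathcal F_k(u_k)\le\int_*\psi''(x,u^+,u^-,\nu_u)\,\de\sigma .
\]
\end{proposition}

\begin{proof}
Let $g$ denote the integrand, and let $g_*$ be a Borel function with $0\le g_*\le g$ $\sigma$-a.e.\ that attains the lower integral. Fix $\varepsilon>0$. Extend $u$ to $\R^n$ as in Section~\ref{sec:prel}, and choose a bounded open set $A\supset\supset\Omega$ with $|Du|(A\setminus\Omega)<\varepsilon$.

{\bf Step 1: the cubes.} We call a cube $Q=Q^{\nu_u(x)}_r(x)\subset\subset\Omega$ with datum $u_x$ \emph{good} if
\begin{equation}\label{eq:good}
r<\varepsilon,\qquad r^{n-1}\le2\sigma(Q),\qquad\limsup_{k\to\infty}m_k(Q)+\Lambda\int_{\partial Q}|u-u_x|\,\de\Hn\le\int_Q(g_*+\varepsilon)\,\de\sigma .
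\end{equation}
For a.e.\ $r$, the traces of $u$ on $\partial Q_r$ coincide with its values there. Hence~\eqref{eq:jump} and Fubini's theorem give
\[
\liminf_{r\to0^+}\frac1{r^{n-1}}\int_{\partial Q_r}|u-u_x|\,\de\Hn=0\qquad\text{for $\sigma$-a.e.\ $x$}.
\]
We combine this with the definition of $\psi''$ and with~\eqref{eq:density} for $\tau=\sigma$ and $\tau=(g_*+\varepsilon)\sigma$. It follows that $\sigma$-a.e.\ point $x$ with $g(x)<g_*(x)+\varepsilon$ is the center of arbitrarily small good cubes.

Let $G$ be the set of points that lie in arbitrarily small good cubes. It is a countable intersection of open sets, and we have just shown that $g_*+\varepsilon\one_{\Omega\setminus G}\le g$ $\sigma$-a.e. The maximality of $g_*$ forces $\sigma(\Omega\setminus G)=0$.

We apply Vitali's theorem to $G\cap S_u$ and the closures of the good cubes. The sides of disjoint good cubes satisfy $\sum_lr_l^{n-1}\le2\sigma(\Omega)<\infty$, so the selected cubes cover $\sigma$-almost all of $\Omega$. Since $|Du|\le\ell\sigma$ in $\Omega$, finitely many of them, say $Q^1,\dots,Q^L$, satisfy
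\[
|Du|\Big(A\setminus\bigcup_{l=1}^L\overline{Q^l}\Big)<\varepsilon,\qquad\sum_{l=1}^L|Q^l|\le2\varepsilon\sigma(\Omega).
\]

{\bf Step 2: the sequence.} Define $z_k$ by inserting into $u$, in each $Q^l$, a competitor with energy at most $m_k(Q^l)+\frac1k$. Then $\|z_k-u\|_{L^1(\Omega)}\le2\varepsilon\ell\sigma(\Omega)$. By~\eqref{eq:glue} and~\eqref{eq:good},
\[
\limsup_{k\to\infty}\mathcal E_k(z_k,A)\le\int_\Omega g_*\,\de\sigma+\varepsilon\sigma(\Omega)+\Lambda\varepsilon .
\]
Since $z_k=u$ outside a fixed compact subset of $\Omega$, this also shows that $|Dz_k|(\R^n)$ is bounded. By Lemma~\ref{lem:jensen}, the same upper bound holds for $\limsup_k\mathcal F_k(z_k)$. A diagonal argument as $\varepsilon\to0^+$ gives the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We pass to the subsequence of Lemma~\ref{lem:subsequence}, which still satisfies (A) and (C). If $u\in L^1(\Omega)\setminus BV(\Omega;T)$, then part~(1) shows that $\mathcal F_k(u_k)\to\infty$ whenever $u_k\to u$ in $L^1(\Omega)$.

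Now let $u\in BV(\Omega;T)$ and $g\coloneqq\psi_0(\cdot,u^+,u^-,\nu_u)$. Applying Proposition~\ref{prop:liminf} to the sequence of Proposition~\ref{prop:limsup} gives $\int^*g\,\de\sigma\le\int_*g\,\de\sigma$. Hence $g$ is $\sigma$-measurable and both integrals equal $\mathcal F_0(u)$. The two propositions are then exactly the two inequalities in the definition of $\Gamma$-convergence.
\end{proof}

\begin{remark}
Propositions~\ref{prop:liminf} and~\ref{prop:limsup} hold for the whole sequence. So if $\psi'=\psi''$ from the start, no subsequence is needed, which is~\cite[Corollary~3.3]{ACFS}. The proof is also unchanged if the boundary condition in the cell problems is imposed in a neighborhood of $\partial Q$, because the competitors built in Lemmas~\ref{lem:subsequence} and~\ref{lem:level} satisfy it in that form.
\end{remark}

\end{document}
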